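\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mF}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ze}{\zeta}
\newcommand{\gbs}{\bar{g}_\ast}
\newcommand{\Fld}{\mathrm{Fld}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 :}}

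\begin{document}
\title[The invariant curve between two fixed points]
{The Invariant Curve Between Two Renormalization Group Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
We construct the whole invariant curve joining the Gaussian fixed point
to the infrared fixed point of Brydges, Mitter and Scoppola, for the exact
renormalization group of a long range $\phi^4$ theory in three dimensions.
The curve is a graph over the coupling $g$, it is real analytic between the
fixed points, and it carries every complete weakly coupled trajectory.
At $g=0$ it is Lipschitz but not differentiable in norm. Its scalar
coordinates are $C^k$ there for all $k<\frac{3+\ep}{2\ep}$, and we isolate
the one term which can prevent them from being $C^\infty$.}

\vspace{5mm}
\mbox{\small AMS subject classification: 81T08; 81T17; 82B28; 37D10}

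\section{Introduction}

In Wilson's renormalization group (RG)~\cite{WK}, a scale invariant field
theory is a fixed point, and a massless theory which behaves differently at
short and long distances is an orbit connecting two fixed points.
Fixed points are by now fairly well understood in weakly coupled situations.
Analogs of the Wilson-Fisher fixed point were constructed for Bosons
in~\cite{BDH,BMS} and for Fermions in~\cite{GMR}. The flow at couplings
close to the fixed point value was controlled on the lattice
in~\cite{MS,Slade}, and anomalous dimensions were obtained for a
hierarchical model in~\cite{ACG}. Much less is known about connecting
orbits. A Fermionic one was found by Gaw\c{e}dzki and
Kupiainen~\cite{GK}, and Bosonic ones by Abdesselam~\cite{A}, whose work
we continue.

The model is that of Brydges, Mitter and Scoppola (BMS)~\cite{BMS}. It is
the $\phi^4$ perturbation of the Gaussian measure on $\RR^3$ with covariance
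$(-\De)^{-\frac{3+\ep}{4}}$, where $\ep>0$ is small. For an integer scale
ratio $L$, put
\[
\la=L^\ep,\qquad \La=L^{\frac{3+\ep}{2}}=\la^\nu,\qquad
\nu=\frac{3+\ep}{2\ep}\ .
\]
An effective interaction is described by a quartic coupling $g$, a mass
$\mu$, and an element $R$ of a Banach space $\cB$ of polymer activities.
One exact RG step is a map $\cR:(g,\mu,R)\mapsto(g',\mu',R')$ of the form
\begin{equation}\label{rg}
\begin{aligned}
g'&=\la g-\la^2 a g^2+\xi_g(g,\mu,R)\ ,\\
\mu'&=\La\mu+\xi_\mu(g,\mu,R)\ ,\\
R'&=\cL^{(g,\mu)}(R)+\xi_R(g,\mu,R)\ ,
\end{aligned}
\end{equation}
with $a=a(L,\ep)>0$. It has the Gaussian fixed point $(0,0,0)$ and the BMS
fixed point $(g_\ast,\mu_\ast,R_\ast)$, where $g_\ast$ is close to
$\gbs=(\la-1)/(\la^2a)$.

The main theorem of~\cite{A} provides, for each $\omega_0\in\,]0,\frac12[$
and for $\ep$ below a threshold which depends on $\omega_0$, a two-sided
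orbit between these fixed points with $g_0=\omega_0\gbs$. The orbit is
unique in a small ball of sequences. The first two problems
of~\cite[Section 9]{A} ask for the full invariant curve over $0<g<g_\ast$
and for its regularity. Real analyticity on the open interval is conjectured
there, and the question of $C^\infty$ behavior at $g=0$ is attributed to
Gaw\c{e}dzki. These problems are restated in~\cite{A2}, and we know of no
later progress on them. Here is an informal version of Theorems~\ref{main},
\ref{graph} and~\ref{uv} below.

\medskip
\noindent{\bf Main result}

{\it
For $L$ large and then $\ep$ small, the two fixed points are joined by an
invariant curve $g\mapsto(g,\mu(g),R(g))$, $0\le g\le g_\ast$, with the
following properties.
\begin{enumerate}
\item Every $g_0\in\,]0,g_\ast[$ determines a complete trajectory on the
curve, from the Gaussian to the BMS fixed point. Apart from the BMS fixed
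point, there is no other complete trajectory in the weak coupling domain
\eqref{dom}.
\item The curve is real analytic on $]0,g_\ast[$, and $C^k$ up to $g_\ast$
for $k\le(6\ep\log L)^{-1}$. Along it, $\cR$ is the time $\log L$ map of an
analytic flow.
\item As a Banach space valued map, the curve is Lipschitz on $[0,g_\ast]$
and is not differentiable at $0$.
\item The functions $\mu(g)$ and $R(g)(X,\phi)$ are $C^k$ at $0$ for all
$k<\nu$, and
\[
\mu(g)=\sum_{2\le k<\nu}c_kg^k
+g^\nu\bigl(\alpha\log g+\Pi(\log g)\bigr)+o(g^\nu)
\]
with $\Pi$ periodic. They are all $C^\infty$ at $0$ if and only if the
middle term is a polynomial in $g$.
\end{enumerate}}

\medskip
The range in (1) is optimal, and a single threshold for $\ep$ serves for all
of it. We also construct the critical surface for arbitrarily small $g$, and
show that critical bare theories converge to the curve in the continuum limit
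(Proposition~\ref{crit}).

Item (3) answers Gaw\c{e}dzki's question in the negative for the curve in
phase space. The cause is the behavior of $R$ at fields of size $g^{-1/4}$.
One can also ask the question for $\mu$ alone, as in the toy model
of~\cite[Section 9]{A}. In that form our answer is partial. Item (4) reduces
it to the study of one term, the analog of Symanzik's nonanalytic critical
mass~\cite{Sym}, but we do not prove that this term is nontrivial.

From~\cite{A} we take the estimates on one RG step, the use of calibrated
norms, and the idea, which goes back to Irwin~\cite{Irwin}, of a contraction
in a space of sequences. The restriction $\omega_0<\frac12$ came from the
quadratic term in the recursion for the deviation of $g$. It disappears in
the variable $1/g$, where the recursion is affine up to a small bounded
error. We also label orbits by their ultraviolet asymptotics instead of by
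$g_0$, so that $\cR$ acts on the label by a dilation. This is an instance of
the parameterization method~\cite{CFL}. It was used for hierarchical $\phi^4$
trajectories by Wieczerkowski~\cite{W}, together with the comparison to high
order perturbative approximants which we carry out for the full model in
Sections~\ref{pert} and~\ref{uvsec}. The cone argument of
Section~\ref{graphsec} is standard in invariant manifold theory~\cite{HPS}.
For a related regularity problem in the plane, see~\cite{KS}.

\section{The general setting}

We recall what we need from~\cite[Sections 2 and 3]{A}. Let
$[\phi]=\frac{3-\ep}{4}$. The cutoff and fluctuation covariances are
\[
C(x)=\int_1^\infty\frac{dl}{l}\,l^{-2[\phi]}u_\ep(x/l)\ ,\qquad
\Ga(x)=\int_1^L\frac{dl}{l}\,l^{-2[\phi]}u_\ep(x/l)\ .
\]
The function $u_\ep$ is smooth, nonnegative, positive definite, nonzero and
supported in the unit ball. Thus $\Ga\ge0$, $\Ga(0)>0$, and $\Ga$ has range
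$L$. As $\ep\to0$, the ratio $\gbs/\ep$ has a finite positive limit which does
not depend on $L$.

A polymer $X$ is a connected finite union of closed unit boxes $\De$ of the
lattice $\ZZ^3$, and $|X|$ is the number of its boxes. We write $\bar X^L$
for the smallest union of boxes of $(L\ZZ)^3$ containing $X$. The Hilbert
space $\Fld(X)\subset C^2(X)$ consists of real fields which are $W^{4,2}$ in
each box and are glued in a $C^2$ manner. Let $\|\phi\|_{X,1,4}^2$ be the sum
of the squared $L^2$ norms of the derivatives of orders $1$ to $4$, and let
$G_\kappa(X,\phi)=\exp(\kappa\|\phi\|^2_{X,1,4})$. The rescaled field is
$\phi_{L^{-1}}(x)=L^{-[\phi]}\phi(x/L)$.

An activity $K$ gives for each $X$ a $C^9$ function on $\Fld(X)$. Its
differentials are normed with respect to $C^2(X)$, and
\begin{align*}
\|K(X,\phi)\|_h&=\sum_{n=0}^9\frac{h^n}{n!}\|D^nK(X,\phi)\|\ ,\\
\|K\|_{h,\kappa}&=\sup_\De\sum_{X\supset\De}L^{5|X|}
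\sup_\phi G_\kappa(X,\phi)^{-1}\|K(X,\phi)\|_h\ ,\\
|K|_{h_\ast}&=\sup_\De\sum_{X\supset\De}L^{5|X|}\|K(X,0)\|_{h_\ast}\ ,
\qquad h_\ast=L^{\frac{3+\ep}{4}}\ .
\end{align*}
The first of these is submultiplicative. For a calibrator $\ga\in\,]0,1]$,
\[
\tn{K}_\ga=\max\bigl(|K|_{h_\ast},\ga^2\|K\|_{h,\kappa}\bigr)\ ,
\qquad h=c\ga^{-1/4}\ .
\]
The Banach space $\cB$ consists of the complex activities of finite norm which
are even in $\phi$ and invariant under lattice translations and coordinate
reflections. The definitions give
\begin{gather}
\tn{K}_{\ga'}\le\max\bigl((\ga'/\ga)^2,(\ga/\ga')^{1/4}\bigr)\tn{K}_\ga\ ,
\label{n1}\\
\tn{K}_\ga\le\|K\|_{h,\kappa}\quad\text{if }h\ge\max(h_\ast,c\ga^{-1/4})\ .
\label{n2}
\end{gather}
In particular all calibrated norms are equivalent. Taylor's formula at
$\phi=0$ with a ninth order remainder shows that, for fixed $X$ and $\phi$,
\begin{equation}\label{n3}
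|K(X,\phi)|\le\cO(1)\tn{K}_\ga\quad\text{uniformly in }\ga\ ,
\end{equation}
since $h^{-9}\ga^{-2}=c^{-9}\ga^{1/4}$. By a polynomial on $\Fld(X)$ we mean
a finite sum of diagonal values of multilinear forms which are bounded for the
$C^2(X)$ norm.

\section{The algebraic definition of the RG map}\label{alg}

The following summary of~\cite[Section 4]{A} is not needed before
Section~\ref{pert}. Let
$V(Z,\phi)=\int_Z(g:\phi^4:_C+\,\mu:\phi^2:_C)\,d^3x$, and let $\tilde V$ be
the same with Wick ordering relative to $C-\Ga$. Then
\begin{equation}\label{wick}
\int d\mu_\Ga(\ze)\,V(Z,\psi+\ze)=\tilde V(Z,\psi)\ .
\end{equation}
Put $K=Qe^{-V}+R$. Here $Q(X,\phi)$ is $g^2$ times a fixed even polynomial
of degree six, and it vanishes for $|X|>2$. Its part of degree six is
\begin{equation}\label{Q6}
8g^2\int_{\tilde X}w^{(1)}(x-x')\,\phi(x)^3\phi(x')^3\,d^3x\,d^3x'\ ,
\end{equation}
where $w^{(1)}\ge0$ and $\tilde X\subset X\times X$.

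Write $\psi=\phi_{L^{-1}}$ and
$P(\De)=e^{-V(\De,\psi+\ze)}-e^{-\tilde V(\De,\psi)}$. Integration and
reblocking produce
\begin{equation}\label{SK}
(\cS K)^\natural(X,\phi)=\int d\mu_\Ga(\ze)\sum
e^{-\tilde V(LX\setminus Z,\psi)}\prod_iP(\De_i)\prod_jK(Y_j,\psi+\ze)\ .
\end{equation}
The sum is over families of distinct boxes $\De_i$ and disjoint polymers
$Y_j$, with no $\De_i$ inside a $Y_j$, whose union $Z$ satisfies
$\bar Z^L=LX$.

The counterterms vanish unless $|Y|\le8$, and have the form
\[
F(Y,Z,\phi)=\int_Z\Bigl(f_4\phi^4+f_2\phi^2
+\sum_{j=1}^3f_{2,j}\,\phi\,\partial_j\phi+f_0\Bigr)d^3x\ .
\]
Each coefficient is a function of $(Y,x)$. It is a linear combination, with
fixed bounded coefficients, of $g^2$ and of finitely many numbers
$\tilde\alpha$. Each $\tilde\alpha$ is a fixed directional derivative at
$\phi=0$, of order at most four, of
\[
e^{\tilde V(Y',\phi)}\int d\mu_\Ga(\ze)\,R(Y',\phi+\ze)\ ,\qquad |Y'|\le8\ .
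\]
The remainders $\xi_g,\xi_\mu$ and the vacuum energy $f$ below are linear
combinations of the same quantities. Let
$V_F(\De)=\tilde V(L\De,\psi)-\sum_{Y\supset\De}F(Y,\De,\phi)$, extended
additively. Suppressing $\phi$, the extraction step reads
\begin{align}
\tilde K(X)&=(\cS K)^\natural(X)-e^{-\tilde V(LX,\psi)}
\sum\prod_i\bigl(e^{F(Y_i,Y_i)}-1\bigr)\ ,\label{Kt}\\
K'(X)&=e^{-f|X|}\sum e^{-V_F(X\setminus Z)}\prod_i\tilde K(X_i)
\prod_j\bigl(e^{-F(Z_j,Z_j\setminus Z)}-1\bigr)\ .\label{Kp}
\end{align}
In \eqref{Kt} the $Y_i$ are distinct polymers with union $X$. In \eqref{Kp}
the $X_i$ form a nonempty family of disjoint polymers with union $Z$. The
$Z_j$ are distinct polymers which meet both $Z$ and $X\setminus Z$, and which
together with $Z$ have union $X$. Finally $R'=K'-Q'e^{-V'}$, where $Q'$ and
$V'$ are formed with $g',\mu'$.

\section{Estimates on a single RG step}

The next theorem is the only hard estimate which we use without proof. It
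is~\cite[Theorem 6.1]{A}, which rests on~\cite[Section 5]{BMS}. In the
notation of~\cite{A} we take $\de=\frac16$, $\eta=\frac3{16}$,
$A_g=\frac12$, $A_\mu=A_R=1$ and $A_{\bar g}>2\lim\gbs/\ep$, and we take
$L_0$ large enough to get the factor $\frac13$.

\begin{theorem}\label{bms}
There exist $\kappa,c>0$ and $L_0$ such that for each $L\ge L_0$ there are
$B,\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$ and
$0<\ga\le2\gbs$. Then $\xi_g,\xi_\mu,\xi_R$ are holomorphic on
\[
D_\ga=\bigl\{|g-\ga|<\tfrac12\ga,\ |\mu|<\ga^{11/6},\
\tn{R}_\ga<\ga^{41/16}\bigr\}\subset\CC^2\times\cB\ .
\]
For the same $g,\mu$ and all $R\in\cB$, the map $\cL^{(g,\mu)}(R)$ is
holomorphic and is linear in $R$. These maps preserve reality, and
\begin{gather*}
|\xi_g|\le B\ga^{41/16},\qquad|\xi_\mu|\le B\ga^2,\qquad
\tn{\xi_R}_\ga\le B\ga^{11/4},\\
\tn{\cL^{(g,\mu)}(R)}_\ga\le\tfrac13\tn{R}_\ga\ .
\end{gather*}
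\end{theorem}

Fix $L\ge\max(L_0,4)$, so that $\La\ge8$. We decrease $\ep_0$ finitely many
times in what follows, and assume $\la^3\le\frac98$ and $\nu>4$. Until
Section~\ref{pert}, the letter $B$ and the symbol $\cO$ stand for constants
which depend only on $L$. Note that $1-\la^{-1}$ and $\gbs$ are both of exact
order $\ep$.

\begin{lemma}\label{inv}{\bf The inverse coupling}

In the variable $y=\gbs/g$ one has, on $D_\ga$,
\[
y'-1=\la^{-1}(y-1)+E(g,\mu,R)\ ,
\]
with $E$ holomorphic and $|E|\le B\ep^{25/16}$.
\end{lemma}

\begin{proof}
We have $g'=\la g(1-\rho)$, where
$\rho=(1-\la^{-1})y^{-1}-\xi_g/(\la g)=\cO(\ga)$. As $|y|\le2\gbs/\ga$,
\[
y'=\frac y\la\bigl(1+\rho+\cO(\ga^2)\bigr)
=\frac y\la+\frac{1-\la^{-1}}{\la}+\cO(\ep\ga^{9/16})\ .
\]
Hence $E=-(1-\la^{-1})^2+\cO(\ep\ga^{9/16})$.
\end{proof}

Let $\Sigma=\{z\in\CC:|\arg z|\le\frac18\}\cup\{0\}$ and
$\ga(z)=\gbs/(1+|z|)$, so that $\ga(z)\le\ga(z/\la)\le\la\ga(z)$. In the
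\emph{chart} $z\in\Sigma$, a triple $s=(v,\mu,R)$ represents the point
$(\gbs/(1+z+v),\mu,R)$. Its norm $\|s\|_z$ is the largest of
\[
m_1=\frac{8|v|}{1+|z|}\ ,\qquad m_2=\frac{|\mu|}{\ga^{11/6}}\ ,\qquad
m_3=\frac{\tn{R}_\ga}{\ga^{41/16}}\ ,\qquad\ga=\ga(z)\ .
\]
If $\|s\|_z<1$ then $\bigl|z+v-|z|\bigr|\le\frac14(1+|z|)$, hence
$|g/\ga-1|\le\frac13$, and the point lies in $D_\ga$. We always read its
image $s'$ in the chart $z/\la$. The first equation of \eqref{rg} then becomes
$v'=\la^{-1}v+E$.

\begin{lemma}\label{lip}{\bf The Lipschitz bounds}

Let $\|s\|_z,\|\tilde s\|_z\le\frac12$, and suppose that
$\tn{R}_\ga=\cO(\ga^{11/4})$ for the point $s$. Write $\de s=s-\tilde s$ and
$M=\|\de s\|_z$. Then
\begin{equation}\label{L}
\begin{aligned}
|\de v'-\la^{-1}\de v|&\le B\ep^{25/16}M\ ,\\
|\de\mu'-\La\,\de\mu|&\le B\ga^2M\ ,\\
\tn{\de R'-\cL^{(\tilde g,\tilde\mu)}(\de R)}_\ga&\le B\ga^{11/4}M\ .
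\end{aligned}
\end{equation}
If $m_i$ and $m_i'$ are the entries of the norms of $\de s$ and $\de s'$, then
\begin{equation}\label{cone}
|m_1'-m_1|\le\tfrac14M\ ,\qquad m_2'\ge4m_2-M\ ,\qquad m_3'\le\tfrac12M\ .
\end{equation}
The same bounds hold for the differential of the RG map at $s$.
\end{lemma}

\begin{proof}
Apply Cauchy's inequality on the unit ball of the chart to $E$, $\xi_\mu$,
$\xi_R$, and to $\cL^{(\cdot,\cdot)}(R)$ with $R$ held fixed. This gives
\eqref{L}. For \eqref{cone} use \eqref{n1}, $\La\la^{-2}\ge7$,
$\frac13\la^2\le\frac38$ and $(1+|z|)/(\la+|z|)\in[\la^{-1},1]$. The errors in
\eqref{L} contribute only $\cO(\ep^{1/6})M$.
\end{proof}

\section{Fixed point in the space of sequences}

The weak coupling domain is the set of real triples
\begin{equation}\label{dom}
\cD=\bigl\{0<g\le2\gbs,\ |\mu|\le\tfrac12g^{11/6},\
\tn{R}_g\le\tfrac12g^{41/16}\bigr\}\ .
\end{equation}
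A complete trajectory is a solution of \eqref{rg} indexed by $\ZZ$.

\begin{theorem}\label{main}{\bf The main theorem}

For $0<\ep\le\ep_0$ there is a continuous map
$\Psi=(g,\mu,R):\Sigma\to\CC^2\times\cB$, holomorphic in the interior of
$\Sigma$, with the following properties.
\begin{enumerate}
\item $\cR(\Psi(z))=\Psi(z/\la)$, and $\Psi(z)\in\cD$ for $z\ge0$.
\item With $\ga=\ga(z)$ and $v(z)=\gbs/g(z)-1-z$,
\[
|v(z)|\le B\ep^{9/16},\qquad|\mu(z)|\le B\ga^2,\qquad
\tn{R(z)}_\ga\le B\ga^{11/4}.
\]
\item Every complete trajectory in $\cD$ equals
$(\Psi(\la^{-n}z))_{n\in\ZZ}$ for exactly one $z\ge0$.
\item $\Psi(0)$ is the BMS fixed point, and $\Psi(z)\to(0,0,0)$ as
$z\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $z\in\Sigma$, and let $z_n=\la^{-n}z$ and $\ga_n=\ga(z_n)$. Consider the
Banach space of sequences $(s_n)_{n\in\ZZ}$ with norm
$\sup_n\|s_n\|_{z_n}$. On its open unit ball define a map $\mF$ by
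\begin{equation}\label{m}
\begin{gathered}
v_n^{\rm new}=\sum_{j\ge1}\la^{1-j}E_{n-j}\ ,\qquad
\mu_n^{\rm new}=-\sum_{j\ge0}\La^{-j-1}\xi_{\mu,n+j}\ ,\\
R_n^{\rm new}=\sum_{j\ge1}\cL_{n-1}\cdots\cL_{n-j+1}\,\xi_{R,n-j}\ .
\end{gathered}
\end{equation}
An index $p$ means evaluation at the point represented by $s_p$.

\step{The contraction property}
We have $\ga_{n-j}\le\ga_n$ and $\ga_{n+j}\le\la^j\ga_n$. By \eqref{n1},
$\cL_p$ has norm at most $\frac38$ from the calibrator $\ga_p$ to
$\ga_{p+1}$. Theorem~\ref{bms} and Lemma~\ref{inv} show that the series
converge uniformly, with
\begin{equation}\label{mb}
|v_n^{\rm new}|\le B\ep^{9/16},\qquad|\mu_n^{\rm new}|\le B\ga_n^2,\qquad
\tn{R_n^{\rm new}}_{\ga_n}\le B\ga_n^{11/4}.
\end{equation}
So $\mF$ sends the unit ball into a ball of radius $B\ep^{1/6}$, uniformly in
$z$. Its components are holomorphic. By Cauchy's inequality it is a
contraction of the closed ball of radius $\frac12$, with ratio
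$2B\ep^{1/6}$. It therefore has exactly one fixed point in the unit ball.

A fixed point of $\mF$ solves \eqref{rg}. Conversely, take a solution of
\eqref{rg} in the unit ball with $(v_n)$ bounded. Iterating the equations for
$v$ and $R$ into the past, and the one for $\mu$ into the future, gives
\eqref{m}, because the boundary terms tend to zero.

\step{The map $\Psi$}
Let $\Psi(z)$ be the point of index zero of the fixed point. By uniqueness,
the point of index $n$ is $\Psi(z_n)$. The components of the iterates
$\mF^k(0)$ are continuous on $\Sigma$, holomorphic inside, and real for
$z\ge0$. They converge locally uniformly, since the norms are locally
uniformly equivalent by \eqref{n1}. So $\Psi$ has the same properties. Now
(2) is \eqref{mb}, and (1) follows.

\step{Uniqueness}
Take a complete trajectory in $\cD$. Lemma~\ref{inv} with $\ga=g_n$ shows that
$v_n=\sum_{j\ge1}\la^{1-j}E_{n-j}$ is $\cO(\ep^{9/16})$. The sequence
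$y_n-1-v_n$ solves the homogeneous recursion, so it equals $\la^{-n}z$ for
some real $z$. Since $y_n>0$ as $n\to-\infty$, we have $z\ge0$. No other $z$
makes $y_n-1-\la^{-n}z$ bounded. As $g_n/\ga_n=1+\cO(\ep^{9/16})$,
\eqref{dom} and \eqref{n1} place the trajectory in the unit ball. It is thus
the fixed point of $\mF$, which proves (3).

\step{The endpoints}
By \eqref{n1} and (2), $\tn{R(z)}_{\gbs}\le B\ga(z)^{3/4}$, which gives the
limit at infinity. The trajectories of~\cite[Theorem 8.3 and Corollary 8.4]{A}
lie in $\cD$ and converge to the BMS fixed point. By (3) they converge to
$\Psi(0)$.
\end{proof}

\begin{proposition}\label{crit}{\bf The critical surface}

Let $0<g_0\le\gbs$, and let $R_0$ be real with
$\tn{R_0}_{g_0}\le\frac18g_0^{41/16}$. There is exactly one $\mu_0$ for which
the forward orbit of $(g_0,\mu_0,R_0)$ stays in $\cD$. With $z=\gbs/g_0-1$,
its $n$-th point is within $B\la^{-n/2}$ of $\Psi(z_n)$ in the chart $z_n$.

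In particular, for $\tau>0$ and $g_0=\la^{-N}\tau$, the $N$-th point converges
to $\Psi(\gbs/\tau)$ as $N\to\infty$, for any admissible choice of $R_0$.
\end{proposition}

\begin{proof}
Use sequences indexed by $n\ge0$. In \eqref{m}, restrict the sums for $v$ and
$R$ to $j\le n$, and add $\cL_{n-1}\cdots\cL_0R_0$ to the latter. The new map
sends the unit ball into the ball of radius $\frac17$, so it contracts the
ball of radius $\frac12$. Its fixed point lies in $\cD$. Any forward orbit in
$\cD$ starting from $g_0,R_0$ has $v_0=0$ and $v_n=\cO(\ep^{9/16})$, so it is
this fixed point, by the argument above.

Let $M_n\le1$ be the distance to $\Psi(z_n)$. Fix $m$, and put
$w_n=\la^{\min(n,m)/2}$ and $S=\sup_nw_nM_n$. Summing the first line of
\eqref{L} gives $w_n|\de v_n|\le B+B\ep^{9/16}S$. By \eqref{cone}, the
weighted second entry is at most $\frac12S$, and the weighted third entry is
at most $\max(1,\frac34S)$. Hence $S\le B$ for every $m$. The last assertion
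follows since $z_N\to\gbs/\tau$.
\end{proof}

\section{The curve and its infrared end}\label{graphsec}

\begin{theorem}\label{graph}
Let $0<\ep\le\ep_0$.
\begin{enumerate}
\item The function $g(z)$ is a decreasing homeomorphism from $[0,\infty[$ onto
$]0,g_\ast]$, with nonzero derivative for $z>0$. Thus $\Psi$ traces a graph
$g\mapsto(\mu(g),R(g))$ which is real analytic on $]0,g_\ast[$. A complete
trajectory in $\cD$ with coupling $g_0$ at $n=0$ exists if and only if
$0<g_0\le g_\ast$, and it is then unique.
\item On this graph $\cR$ is the time $\log L$ map of the flow
$dg/d\ell=\beta(g)$, where $\beta$ is positive and real analytic on
$]0,g_\ast[$, and
\[
\beta(g)=\ep g\Bigl(1-\frac g{\gbs}\bigl(1+\cO(\ep^{9/16})\bigr)\Bigr)\ .
\]
\item The graph is $C^k$ on $]0,g_\ast]$ for $k\le(6\ep\log L)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A dot denotes $z\,d/dz$, and $y(z)=1+z+v(z)$. For $z>0$ the disc of radius
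$z/10$ about $z$ lies in $\Sigma$. By Cauchy's inequality,
$\dot y=z+\cO(\ep^{9/16})$, and the vector
$\sigma(z)=(\dot y,\dot\mu,\dot R)$ has bounded norm $\|\sigma(z)\|_z$. The
differential of $\cR$ maps $\sigma(z_n)$ to $\sigma(z_{n+1})$. Call $M_n$ the
norm of $\sigma(z_n)$ and $m_{i,n}$ its entries.

\step{The cone condition}
Suppose $m_{2,n}=M_n>0$. By \eqref{cone}, $m_{2,n+1}\ge3M_n$, while the other
two entries are at most $\frac54M_n$. So $m_{2,n+1}=M_{n+1}\ge3M_n$.
Iteration contradicts boundedness, and this case never occurs.

Suppose next $m_{3,n+1}=M_{n+1}>0$. Then $M_n\ge2M_{n+1}$. We cannot have
$m_{1,n}=M_n$, for then $m_{1,n+1}\ge\frac34M_n>M_{n+1}$. Hence
$m_{3,n}=M_n$, and backward iteration contradicts boundedness.

It follows that the first entry is always the largest:
\begin{equation}\label{c1}
\|\sigma(z)\|_z=8|\dot y(z)|/(1+z)\ .
\end{equation}
The first line of \eqref{L} now gives
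\begin{equation}\label{c2}
\dot y(z/\la)=\bigl(\la^{-1}+\cO(\ep^{25/16})\bigr)\dot y(z)\ ,
\end{equation}
and the factor lies in $[\la^{-2},1]$. Since $\dot y>0$ for $z\ge1$, it is
positive for all $z>0$. With Theorem~\ref{main} this proves (1).

For (2), take the flow $z\mapsto e^{-\ep\ell}z$. Its generator is
$\beta=\ep g\dot y/y$, and $\dot y=y-1+\cO(\ep^{9/16})$.

\step{The infrared end}
Regard $W=(\mu,R)$ as a function of $y>y_\ast=y(0)$, with the norm of the
chart $z=0$. Write the RG map as $(y,W)\mapsto(Y,H)$, and put
$\Phi(y)=Y(y,W(y))$ and
$\mathsf D={\rm diag}(\La,\cL^{(g_\ast,\mu_\ast)})$. In this part of the
proof a prime means $d/dy$. By \eqref{L}, \eqref{c1} and \eqref{c2}, near
$y_\ast$ we have
\[
\|D_WY\|+\|D_WH-\mathsf D\|\le B\ep^{1/6},\qquad\|W'\|\le9,\qquad
\la^{-2}\le\Phi'\le1\ .
\]
The bound on $k$ implies $\la^{4k}\le2$. We show by induction on $k$ that
$u=W^{(k)}$ has a limit at $y_\ast$. Differentiating
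$W(\Phi(y))=H(y,W(y))$ $k$ times gives
\begin{equation}\label{dk}
\rho\,u(\Phi(y))=\mathsf Du(y)
+\bigl[D_WH-\mathsf D-W'(\Phi(y))D_WY\bigr]u(y)+\chi(y)\ .
\end{equation}
Here $\rho=\partial_yY$ if $k=1$, $\rho=(\Phi')^k$ if $k\ge2$, and $\chi$
involves only derivatives of $W$ of order less than $k$. So $\rho$ and $\chi$
converge at $y_\ast$, and $\frac23\le\rho\le1$. The bracket is
$\cO(\ep^{1/6})$ independently of $k$.

We first show that $u$ is bounded, which is already known for $k=1$. By
\eqref{c2}, $\dot y(z)$ is at least a constant times $z^2$ for $z\le1$. All
dotted derivatives of $y$ and $W$ are bounded there by Cauchy's inequality.
Hence $u=(\dot y^{-1}z\,d/dz)^kW$ is at most a constant times $z^{-4k}$. Let
$y_0$ range over a compact fundamental interval for $\Phi$ near $y_\ast$, and
put $u_n=u(\Phi^n(y_0))$. Then $2^{-n}\|u_n\|$ is bounded. By \eqref{dk}, the
two components of $u_n$ satisfy
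\[
\|u_{\mu,n}\|\le\tfrac18\|u_{n+1}\|+\tfrac18\|u_n\|+B_k\ ,\qquad
\|u_{R,n+1}\|\le\tfrac58\|u_n\|+B_k\ ,
\]
with $B_k$ independent of $n$ and $y_0$. The finite number
$S_m=\sup_n\min(1,2^{m-n})\|u_n\|$ therefore obeys
$S_m\le\frac58S_m+B_k+\|u_0\|$. Letting $m\to\infty$ bounds $u$.

Now let $\omega_\mu,\omega_R$ be the oscillations at $y_\ast$ of the two
components of $u$, and let $\omega$ be the larger. Composition with $\Phi$
does not change them. The bracket term in \eqref{dk} has oscillation
$\cO(\ep^{1/6})\omega$, also when $k=1$. Hence
\[
8\omega_\mu\le\omega_\mu+B\ep^{1/6}\omega\ ,\qquad
\tfrac23\omega_R\le\tfrac13\omega_R+B\ep^{1/6}\omega\ .
\]
So $\omega=0$, which completes the induction and proves (3).
\end{proof}

\section{Perturbation theory to all orders}\label{pert}

The bounds of Theorem~\ref{bms} do not determine the regularity at $g=0$, and
we now use the formulae of Section~\ref{alg}. From here on $L$ and $\ep$ are
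fixed, and constants may depend on them and on the order of an expansion. The
variable $\tau\in\Sigma\setminus\{0\}$ tends to zero, and
\[
t=|\tau|^{1/4},\qquad h=c/t\ .
\]

\subsection{Domination}

We need a crude form of the large field estimates of~\cite[Section 5]{BMS}.
A \emph{stable potential} on a box $\De$ is a functional
\[
\int_\De\Bigl((\tau+\cO(\tau^2))\psi^4+\cO(\tau)\psi^2
+\sum_j\cO(\tau^2)\psi\,\partial_j\psi+\cO(\tau)\Bigr)d^3x\ ,
\]
where the $\cO$'s are field independent functions of $x$. Put
$\cN_\De=1+t\|\psi\|_{C^2(\De)}+\|\ze\|_{C^2(\De)}$. Local norms
$\|\cdot\|_h$ are taken in the variable $\psi$.

\begin{lemma}\label{domin}
Let $U=(1-\theta)U_0(\psi)+\theta U_1(\psi+\ze)$, where $U_0,U_1$ are stable
potentials on $\De$ and $\theta\in[0,1]$. For any $d$ and $\kappa'>0$, and for
small $\tau$,
\[
\cN_\De^{\,d}\,\|e^{-U}\|_h\le
B\exp\bigl(\kappa'\|\psi\|^2_{\De,1,4}+\kappa'\|\ze\|^2_{\Fld(\De)}\bigr)\ .
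\]
\end{lemma}

\begin{proof}
We have $\|U\|_h\le B\cN_\De^4$. Only nine derivatives are taken, so
$\|e^{-U}\|_h\le B\cN_\De^{36}e^{-\Re U}$. Let
$\Theta=|\tau|\int_\De(\psi+\theta\ze)^4$ and
$\Xi=\|\psi\|^2_{\De,1,4}+\|\ze\|^2_{\Fld(\De)}$. Absorbing the quadratic
terms and using the convexity of the fourth power, we get
$\Re U\ge\frac12\Theta-B-B|\tau|^2\Xi$. The Sobolev embedding gives
$\cN_\De\le B(1+\Theta^{1/4}+\Xi^{1/2})$. The lemma follows.
\end{proof}

\subsection{The expansion of one step}

Let $\cP_d$ be the space of collections $p=(p(X))$ of real polynomials of
degree at most $d$, which have the symmetries imposed in $\cB$ and vanish for
all sufficiently large $|X|$. A \emph{jet} is a triple of finite sums
\[
\hat g=\tau+\sum_{k\ge2}g_k\tau^k,\qquad\hat\mu=\sum_{k\ge2}\mu_k\tau^k,
\qquad\hat R(X,\phi)=e^{-\tau\int_X\phi^4}\sum_{k\ge3}\tau^kr_k(X,\phi)\ ,
\]
with real $g_k,\mu_k$ and $r_k\in\cP_{3k}$. By Lemma~\ref{domin},
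\begin{equation}\label{grade}
\bigl\|\tau^ke^{-\tau\int\phi^4}p\bigr\|_{h,\kappa}=\cO(t^{4k-d})
\qquad\text{for }p\in\cP_d\ .
\end{equation}
Thus $\tn{\hat R}_{|\tau|}=\cO(|\tau|^{11/4})$, and a jet lies in
$D_{|\tau|}$ for small $\tau$.

\begin{proposition}\label{exp}
Let $(g',\mu',R')$ be the image of a jet. There are real $g_k',\mu_k'$ and
$r_k'\in\cP_{3k}$ such that, for every $n\ge2$,
\begin{gather*}
g'=\la\tau+\sum_{k=2}^ng_k'\tau^k+\cO(\tau^{n+1})\ ,\qquad
\mu'=\sum_{k=2}^n\mu_k'\tau^k+\cO(\tau^{n+1})\ ,\\
\Bigl\|R'-e^{-\la\tau\int\phi^4}\sum_{k=3}^n\tau^kr_k'\Bigr\|_{h,\kappa}
=\cO(t^{n+1})\ .
\end{gather*}
The coefficients are those obtained by expanding the formulae of
Section~\ref{alg} in formal power series.
\end{proposition}

\begin{proof}
Each $\tilde\alpha$ is an entire function of $\tau$ times the Gaussian
integral of $e^{-\tau\int\ze^4}$ against a polynomial in $\tau$ and $\ze$.
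Since $\Re\tau\ge0$, it has an asymptotic expansion to all orders, beginning
at $\tau^3$. This gives the expansions of $g'$ and $\mu'$. It also gives
expansions of $f$ and of the coefficients of $F$, beginning at $\tau^2$.

\step{The form of the terms}
In \eqref{SK}--\eqref{Kp}, split each $K$ into $Qe^{-V}$ and $R$, and insert
\[
P=-\int_0^1d\theta\,(V-\tilde V)e^{-(1-\theta)\tilde V-\theta V}\ ,\qquad
e^{\pm F}-1=\pm\int_0^1d\theta\,Fe^{\pm\theta F}\ .
\]
The sets $LX_i$ are at least $L$ apart, so their Gaussian integrals merge into
one. Express everything through $\psi=\phi_{L^{-1}}$, noting that
$\int_{LX}\psi^4=\la\int_X\phi^4$. Then $K'(X,\phi)$ is a sum of terms
\begin{equation}\label{term}
\pm\int d\theta\int d\mu_\Ga(\ze)\ \prod_{i=1}^mq_i
\prod_{\De\subset LX}e^{-U_\De}\ .
\end{equation}
Here $\theta$ ranges over a unit cube, and each $q_i$ is one of the
polynomials $V-\tilde V$, $Q$, $\sum\tau^kr_k$ or $F$. The following facts hold
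with $B$ and $m_0$ independent of $X$.

\begin{enumerate}
\item[(a)] There are at most $B^{|X|}$ terms. Indeed, the polymers which carry
a $q_i$ have bounded size, so a term is specified by boundedly many choices
per box.
\item[(b)] Each $q_i$ is attached to a set of at most $m_0$ boxes of $LX$, and
each box lies in at most $m_0$ such sets. By the covering conditions, each
$L$-box of $LX$ contains a box of one of the sets. Hence $m\ge|X|/m_0$.
\item[(c)] Each $U_\De$ is as in Lemma~\ref{domin}. Indeed, the counterterms
are $\cO(\tau^2)$, and boundedly many act on a given box. Apart from the
constant $f$, they act only on boxes without a fluctuation field.
\item[(d)] Each $q_i$, and each $U_\De-\tau\int_\De\psi^4$, is a polynomial of
bounded degree whose coefficients have asymptotic expansions. It expands as
$\sum_{k\ge1}\tau^k\pi_k(\psi,\ze)$, with $\pi_k$ of degree at most $3k$ in
$\psi$. For $k=1$ this is the cancellation of $\psi^4$ in
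$(\psi+\ze)^4-\psi^4$.
\end{enumerate}
By (d), the tail from order $k$ of any of these expansions has local norm at
most $Bt^k\prod\cN_\De^{\,d}$ for some $d$, the product being over the boxes
concerned.

\step{Large polymers}
By (b), (c) and Lemma~\ref{domin}, the integrand of \eqref{term} has local
norm at most
\[
(Bt)^mB^{|X|}
\exp\bigl(\kappa'\|\psi\|^2_{LX,1,4}+\kappa'\|\ze\|^2_{\Fld(LX)}\bigr)\ .
\]
The local norm in $\phi$ is no larger, since rescaling decreases $C^2$ norms.
For small $\kappa'$, the factor in $\psi$ is at most $G_\kappa(X,\phi)$. The
factor in $\ze$ has integral at most $B^{|X|}$. To see this, divide the boxes
into $(L+1)^3$ classes within which the fields are independent, and use
H\"older's inequality and Fernique's theorem. With (a) we obtain
\[
\|K'(X,\phi)\|_h\le(Bt^{1/m_0})^{|X|}G_\kappa(X,\phi)\ .
\]
At most $B^j$ polymers of size $j$ contain a given box. So those with
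$|X|\ge m_0(n+1)$ contribute $\cO(t^{n+1})$ to $\|K'\|_{h,\kappa}$. By (b), the
formal coefficients of order at most $n$ vanish on them.

\step{The remaining polymers}
There are finitely many up to translation. Write
$\sum_\De U_\De=\tau\int_{LX}\psi^4+w$, and apply Taylor's formula of order
$n$ to $e^{-\sigma w}$ on $0\le\sigma\le1$. The remainder contains $w^{n+1}$
and the exponents $(1-\sigma)\tau\int_\De\psi^4+\sigma U_\De$. These are again
as in Lemma~\ref{domin}, so the remainder is $\cO(t^{n+1})$. In the polynomial
part, the terms of order above $n$ are also $\cO(t^{n+1})$. Integrating the
others over $\ze$ and $\theta$ gives $e^{-\la\tau\int_X\phi^4}$ times a sum in
which the coefficient of $\tau^k$ has degree at most $3k$. The same argument
expands $Q'e^{-V'}$.

This proves the expansion of $R'$, with a sum starting at $k=1$. The
coefficients are real, and they inherit the symmetries of $R'$ by uniqueness
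of asymptotic expansions. Finally $|R'|_{h_\ast}=\cO(|\tau|^{11/4})$ by
Theorem~\ref{bms}. The seminorm $|\cdot|_{h_\ast}$ is a norm on $\cP_6$, so
the expansion with $n=11$ forces $r_1'=r_2'=0$.
\end{proof}

\subsection{The formal curve}

Input coefficients of order $k$ enter the output at order $k$ only through the
linear part of the formal map at the origin. By \eqref{wick}, the linear part
of $R'$ does not involve $g$ or $\mu$. Hence
\begin{equation}\label{tri}
\begin{gathered}
r_k'=\cL_0r_k+\cdots,\\
g_k'=\la g_k+\ell_g(r_k)+\cdots,\qquad
\mu_k'=\La\mu_k+\ell_\mu(r_k)+\cdots,
\end{gathered}
\end{equation}
where $\ell_g,\ell_\mu$ are linear forms and the dots depend only on
coefficients of order less than $k$. The operator $\cL_0$ is
\[
\cL_0r(X,\phi)=\sum_{\bar Y^L=LX}\int d\mu_\Ga(\ze)\,
r(Y,\phi_{L^{-1}}+\ze)-F_r(X,\phi)\ ,
\]
where the counterterm $F_r$ has degree at most four and vanishes for $|X|>8$.

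\begin{lemma}\label{spec}
For every $k\ge0$ and $d$, the operator $\la^k-\cL_0$ is invertible on
$\cP_d$.
\end{lemma}

\begin{proof}
Fix $m\ge8$ and restrict to activities supported on $|X|\le m$. They form a
Banach space on which $\cL_0$ is bounded and preserves the filtration by
degree. It suffices to show that the diagonal blocks are contractions.

On the homogeneous part of even degree $j\ge6$, the block is
$p\mapsto\sum_{\bar Y^L=LX}p(Y,\phi_{L^{-1}})$. Norm $p$ by summing the norms
of $p(Y)$ over the classes of $Y$ modulo $\ZZ^3$. Each class splits into $L^3$
classes modulo $(L\ZZ)^3$. So the block has norm at most $L^{3-j[\phi]}<1$.

For $r\in\cP_4$ and $\tau>0$, compare the jets $(\tau,0,0)$ and
$(\tau,0,\tau^3e^{-\tau\int\phi^4}r)$. By \eqref{grade}, their difference
satisfies $\tn{\de R}_\tau=\tau^3(|r|_{h_\ast}+o(1))$. By
Proposition~\ref{exp},
$|\de R'|_{h_\ast}=\tau^3(|\cL_0r|_{h_\ast}+o(1))$. By \eqref{L} in the chart
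$z=\gbs/\tau-1$, we have $\tn{\de R'}_\tau\le(\frac13+o(1))\tn{\de R}_\tau$.
Therefore $|\cL_0r|_{h_\ast}\le\frac13|r|_{h_\ast}$.
\end{proof}

We can now solve $r_k'=\la^kr_k$, $g_k'=\la^kg_k$ and $\mu_k'=\la^k\mu_k$
successively for $k=2,3,\ldots$, with $r_2=0$. By \eqref{tri} and
Lemma~\ref{spec}, the only equation which can fail is the one for $\mu_k$ at
$k=\nu$. If $\nu$ is an integer, choose $\mu_\nu$ freely and put
$b=\mu_\nu'-\La\mu_\nu$, which does not depend on the choice. Otherwise put
$b=0$. Let $\hat\Psi_N$ be the resulting jet truncated at an order $N>\nu$.
Proposition~\ref{exp} and \eqref{n2} give
\begin{equation}\label{defect}
\cR(\hat\Psi_N(\tau))=\hat\Psi_N(\la\tau)+(0,b\tau^\nu,0)+\cO(t^{N+1})\ ,
\end{equation}
where the third component is measured in $\tn{\cdot}_{|\tau|}$.

\section{The ultraviolet end}\label{uvsec}

Extend the graph by $\mu(0)=0$ and $R(0)=0$. Its \emph{scalar coordinates} are
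the functions $\mu(g)$ and $R(g)(X,\phi)$, for fixed $X$ and $\phi$.

\begin{theorem}\label{uv}
Let $0<\ep\le\ep_0$.
\begin{enumerate}
\item The scalar coordinates are $C^k$ on $[0,g_\ast[$ for all integers
$k<\nu$.
\item There are real numbers $c_k$ and $\alpha$, with $\alpha=0$ unless $\nu$
is an integer, and a real analytic function $\Pi$ of period $\ep\log L$, such
that
\[
\mu(g)=\sum_{2\le k<\nu}c_kg^k
+g^\nu\bigl(\alpha\log g+\Pi(\log g)\bigr)+o(g^\nu)\ .
\]
If the middle term is a polynomial in $g$, all scalar coordinates are
$C^\infty$ on $[0,g_\ast[$. Otherwise $\mu$ is not $C^{\lceil\nu\rceil}$ at
$0$.
\item The map $g\mapsto(\mu(g),R(g))$ from $[0,g_\ast]$ to $\RR\times\cB$ is
Lipschitz, and it has no derivative at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare $\Psi(\gbs/\tau)$ with $\hat\Psi_N(\tau)$ in the chart
$z=\gbs/\tau$, whose calibrator is asymptotic to $|\tau|$. For small $\tau$
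both points lie in the ball of radius $\frac12$ and have bounded $v$. Let
$(\de v,\de\mu,\de R)$ be their difference and $M(\tau)$ its norm. Given
$n>\nu+2$, take $N$ large. Then \eqref{L} and \eqref{defect} yield
\begin{align*}
|\de v(\la\tau)-\la^{-1}\de v(\tau)|&\le BM+B|\tau|^n,\\
|\de\mu(\la\tau)-\La\,\de\mu(\tau)-b\tau^\nu|&\le B|\tau|^2M+B|\tau|^n,\\
\tn{\de R(\la\tau)}&\le\tfrac38\tn{\de R(\tau)}+B|\tau|^{11/4}M+B|\tau|^n,
\end{align*}
where each activity has the calibrator of its own chart.

\step{The bootstrap}
Suppose that $M=\cO(|\tau|^p)$ for some $p\in[0,n-3]$. This is true for $p=0$.
Iterating the first and third bounds toward $\tau=0$ gives
\begin{equation}\label{b1}
\de v=\cO(|\tau|^p)\ ,\qquad\tn{\de R}=\cO(|\tau|^{p+11/4})\ .
\end{equation}
Put $\alpha=b/(\La\log\la)$ and
$e(\tau)=\tau^{-\nu}\de\mu(\tau)-\alpha\log\tau$. The second bound becomes
\begin{equation}\label{b2}
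e(\la\tau)-e(\tau)=\cO(|\tau|^{p+2-\nu})\ .
\end{equation}
If $p+2<\nu$, sum \eqref{b2} from $\tau$ out to a fixed annulus. This gives
$\de\mu=\cO(|\tau|^{p+2})$. Together with \eqref{b1}, it implies
$M=\cO(|\tau|^{p+1/6})$.

After finitely many repetitions we may take any $p<\nu-2+\frac16$, and we
choose $p=\nu-2+\frac17$. Now \eqref{b2} is summable toward zero. So
$\Pi_0(\log\tau)=\lim_{j\to\infty}e(\la^{-j}\tau)$ exists. It is holomorphic
in a strip, real on the real axis, of period $\log\la$, and independent of
$N$. Since $\de g=\cO(\tau^2\de v)$, we have shown
\begin{equation}\label{b3}
\begin{gathered}
\de\mu=\tau^\nu\bigl(\alpha\log\tau+\Pi_0(\log\tau)\bigr)
+\cO(|\tau|^{\nu+1/7})\ ,\\
|\de g|+\tn{\de R}=\cO(|\tau|^{\nu+1/7})\ .
\end{gathered}
\end{equation}

\step{The scalar coordinates}
The scalar coordinates of a jet are entire in $\tau$. By \eqref{b3} and
\eqref{n3}, those of $\Psi$ differ from them by functions which are holomorphic
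in a sector and are $\cO(|\tau|^\nu\log\frac1{|\tau|})$. By Cauchy's
inequality, the derivatives of these differences of order $k<\nu$ tend to zero
as $\tau\downarrow0$. The same holds for $\de g$, and $dg/d\tau\to1$.
Inverting $\tau\mapsto g$ proves (1).

Moreover $\tau=\hat g^{-1}(g)+o(g^\nu)=g(1+\cO(g))$. Substitution in
\eqref{b3} gives the expansion in (2). Here $\Pi=\Pi_0$, up to an additive
constant when $\nu$ is an integer.

If $\mu$ is $C^{\lceil\nu\rceil}$ at zero, Taylor's formula shows that
$\alpha\log g+\Pi(\log g)$ has a limit, which is zero unless $\nu$ is an
integer. The middle term is then a polynomial.

Conversely, suppose that it is a polynomial. Then $\alpha=0$ and $\Pi_0$ is
constant. It vanishes if $\nu$ is not an integer, and otherwise we make it
vanish by our choice of $\mu_\nu$. Thus $e(\tau)\to0$. For $p+2>\nu$, summing
\eqref{b2} toward zero again gives $\de\mu=\cO(|\tau|^{p+2})$. The bootstrap
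now continues up to $p=n-3$. As $n$ is arbitrary, the scalar coordinates are
$C^\infty$. This proves (2).

\step{The Lipschitz bound}
The polynomial $r_3$ is even, so its degree is at most eight. By
\eqref{grade}, $\|\hat R\|_{h,\kappa}=\cO(t^4)=\cO(|\tau|)$. By \eqref{b3} and
$\nu>4$, $\|\de R\|_{h,\kappa}=o(|\tau|)$. Hence \eqref{n2} gives
$\tn{R}_{\gbs}=\cO(|\tau|)$ in the sector. By Cauchy's inequality $dR/d\tau$
is bounded in $\cB$ for small $\tau>0$. With (1) and Theorem~\ref{graph}, the
graph is Lipschitz on $[0,g_\ast]$.

\step{Failure of differentiability}
Suppose that $R$ has a derivative at $g=0$. By Theorem~\ref{main} and
\eqref{n3}, $R(g)(X,\phi)=\cO(g^{11/4})$ for each $X$ and $\phi$. So the
derivative is zero, and $\tn{R}_{\gbs}=o(\tau)$. Since $G_\kappa=1$ on
constant fields, $R(X,\cdot)$ is $o(\tau)$ uniformly on them.

Denote by $p^{[d]}$ the part of degree $d$ of a polynomial $p$. For
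$\varphi\in\RR$ and $\tau\downarrow0$, the bounds of the previous step give
\[
\tau^{-1}R(X,\varphi\tau^{-1/4})\longrightarrow e^{-|X|\varphi^4}
\bigl(r_3^{[8]}(X,1)\varphi^8+r_4^{[12]}(X,1)\varphi^{12}\bigr)\ .
\]
It follows that
\begin{equation}\label{zero}
r_4^{[12]}(X,1)=0\qquad\text{for every polymer }X\ .
\end{equation}

Let $X$ be a $2\times2\times1$ block, so that $Q'(X)=0$. We compute the part
of degree twelve of $r_4'(X)$ on constant fields, from \eqref{term}. By (d),
every piece of order $k$ in a contributing product must have degree exactly
$3k$. This excludes $F$, $r_3$, and all but the leading orders of
$V-\tilde V$ and $Q$. The factor $r_4$ contributes nothing, by \eqref{zero}.

So only factors $P$ and $Q$ in \eqref{SK} remain, and they must reach all four
$L$-boxes of $LX$. A factor $P$ has order one and reaches one $L$-box. A factor
$Q$ has order two and reaches at most two. The order four is therefore used up,
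and no piece comes from the exponents. The possible products are $PPPP$, $QPP$
and $QQ$.

Each $P$ contributes $-4\psi^3\int_\De\ze$. Each $Q$ contributes a nonnegative
multiple of $\psi^6$, by \eqref{Q6}. The number of $P$'s is even and
$\Ga\ge0$, so by Wick's theorem all these terms are nonnegative. The term
$PPPP$ on four boxes around the central edge of $LX$ is strictly positive,
because $\Ga(0)>0$. Hence $(r_4')^{[12]}(X,1)>0$. As $r_4'=\la^4r_4$, this
contradicts \eqref{zero}.
\end{proof}

\section{Suggestions for future work}

\noindent{\bf 1) }
It remains to decide whether the middle term in Theorem~\ref{uv}(2) is a
polynomial. We expect that it is not, except perhaps for isolated values of
$\ep$. When $\nu$ is an integer, $\alpha$ is given by perturbation theory at
order $\nu$. We have no argument which excludes cancellations at that order.

\noindent{\bf 2) }
Continuous scale covariance suggests that $\Pi$ is constant and that $\beta$ is
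differentiable at $g_\ast$. A proof would probably require comparing the RG
maps for two incommensurable values of $L$.

\noindent{\bf 3) }
As in~\cite{BMS,A}, the RG map is taken in the formal infinite volume limit.
Proposition~\ref{crit} removes the ultraviolet cutoff for the effective
interactions. Doing the same for correlation functions calls for a Euclidean
version of the space dependent RG of~\cite{ACG}.

\end{document}
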